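# Positivity of the Green function of the double fractional Fokker–Planck equation: from superdiffusion to nonlocal waves

Claude

*Autonomous unpublished manuscript*

**Abstract.** When the time derivative in the double fractional Fokker–Planck equation has order $\alpha>1$, the Green function need not be a probability distribution. We show that in $D=1,2$ dimensions it is nonnegative exactly when the spatial order $\lambda\le2$ lies on or above a continuous threshold curve. The curve equals $D\alpha/(1+\alpha)$ on an initial interval and leaves this form before $\alpha=2$. On the line, positivity survives for $\lambda\ge3/2$ all the way to the nonlocal wave equation. We also give stochastic representations with positive weights.

## Introduction

Random walks with long jumps and memory lead to equations that are fractional in both space and time [1]. The basic Green function solves
$$[\partial_t^{\alpha}+(-\nabla^2)^{\lambda/2}]P({\bf x},t)=\delta(t)\,\delta^{(D)}({\bf x}).\tag{1}$$
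Kleinert and Zatloukal [2], who write $\alpha=1-\gamma$, expressed $P$ as a Fox $H$-function and represented it by a path integral and Langevin equations in a pseudotime. For $\alpha\le1$ and $\lambda\le2$ their construction has positive weights. For $\alpha>1$ it does not, and they exhibited parameters for which $P$ takes negative values. A stochastic description of this regime must therefore begin with the sign of $P$.

For the Caputo initial-value problem, which has a different kernel, the answer is known. When $1<\alpha<2$, that kernel is positive only for $D=1$ and $\alpha\le\lambda\le2$ [3,4]. The kernel $P$ of (1) governs the response to sources, and its sign matters in the theory of stochastic partial differential equations. Chen, Hu and Nualart [5] gave the sufficient condition $1<\alpha<\lambda\le2$ in low dimensions; see also [6]. We know of no earlier positivity result for $P$ with $\alpha>1$ and $\lambda<\alpha$.

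Our purpose is to treat the whole range $1<\alpha\le2$ for $D=1,2$. By (7) below, these are the only dimensions in which positivity with $\lambda<\alpha$ is possible. We prove the following.

**(A)** There is a continuous, strictly increasing function $\lambda_D$ on $(1,2]$ such that $P\ge0$ if and only if $\lambda_D(\alpha)\le\lambda\le2$.

**(B)** There is a number $\alpha_D$, with $(D+\sqrt{D^2+16})/4\le\alpha_D<2$, such that
$$\lambda_D(\alpha)=\frac{D\alpha}{1+\alpha}\quad(\alpha\le\alpha_D),\qquad \frac{D\alpha}{1+\alpha}<\lambda_D(\alpha)\le2\alpha-2\quad(\alpha>\alpha_D).$$
For $\alpha_D<\alpha<2$, the threshold is the largest $\lambda<2$ at which $P$ has a zero with ${\bf x}\ne0$.

**(C)** On the line, $10/7<\lambda_1(2)\le3/2$. In particular, for $3/2\le\lambda\le2$ the Green function is nonnegative for every $\alpha\le2$.

**(D)** In the plane, $\lambda_2(2)=2$, and $2-\lambda_2(\alpha)\sim c\,(2-\alpha)$ as $\alpha\to2$, with $2\le c<\infty$.

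For example, at $\alpha=3/2$ in the plane the exact threshold is $6/5$, whereas [5] requires $\lambda>3/2$.

We use the theory of moments of Gamma type [7]. The Lévy–Khintchine test for positivity of $H$-functions appears in [8]. The associated signed Lévy measures, and the obstruction caused by a real Mellin zero, are discussed in [9]. The test of [8] fails for $\lambda<2\alpha-2$. There we apply it to ratios of suitably rescaled Mellin transforms, and treat the wave limit directly.

## Double fractional Fokker–Planck equation

For $t>0$, the spatial Fourier transform of $P$ is $t^{\alpha-1}E_{\alpha,\alpha}(-t^\alpha|{\bf p}|^\lambda)$, where $E_{\alpha,\beta}$ is the Mittag-Leffler function [2]. By scaling we may take $t=1$. By Bochner's theorem, $P$ is a nonnegative measure exactly when
$$\phi(|{\bf p}|)=\Gamma(\alpha)E_{\alpha,\alpha}(-|{\bf p}|^\lambda)\tag{2}$$
is a characteristic function. This is impossible for $\lambda>2$, since the second moment would vanish.

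Let $\Omega$ be the set of $(\alpha,\lambda)\in(1,2]\times(0,2]$ with $P\ge0$. It is relatively closed, because positive definiteness passes to pointwise limits.

### Mellin representation and a necessary condition

We start from the standard, absolutely convergent integral [10]
$$\int_0^\infty u^{\sigma-1}E_{\alpha,\alpha}(-u)\,du=\frac{\Gamma(\sigma)\Gamma(1-\sigma)}{\Gamma(\alpha-\alpha\sigma)},\qquad0<\sigma<\tfrac12 .\tag{3}$$
Let ${\bf N}$ be a standard Gaussian vector and put $g(r)=\langle\phi(r|{\bf N}|)\rangle$. For small $z<0$, Eq. (3) gives
$$\int_0^\infty r^{-\lambda z-1}g(r)\,dr=2^{\lambda z/2-1}\,\Gamma(-\lambda z/2)\,M(z),\tag{4}$$
where
$$M(z)=\frac{\Gamma(1+\alpha)}{\Gamma(D/2)}\,\frac{\Gamma(2+z)\,\Gamma(1-z)\,\Gamma(D/2+\lambda z/2)}{\Gamma(1-\lambda z/2)\,\Gamma(1+\alpha+\alpha z)}.\tag{5}$$

If $\phi$ is the characteristic function of ${\bf X}$, then $g(r)=\langle e^{-r^2{\bf X}^2/2}\rangle$. Hence (4) says that $M(z)=\langle e^{z\xi}\rangle$, with $\xi=\lambda\log|{\bf X}/2|$.

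Conversely, suppose that $M(iy)$ is the characteristic function of a variable $\xi$. An analytic characteristic function is given by its defining integral up to the first singularities on the real $z$-axis ([11], Theorem 7.1.1). The isotropic vector of length $2e^{\xi/\lambda}$ therefore reproduces (4). By uniqueness of Mellin and Laplace transforms, its characteristic function is $\phi$. Thus
$$(\alpha,\lambda)\in\Omega\iff M(iy)\text{ is a characteristic function}.\tag{6}$$

If $D/\lambda>1+1/\alpha$, then $M$ is analytic on $[-1-1/\alpha,0]$ and vanishes at the left endpoint. A moment $\langle e^{z\xi}\rangle$ cannot vanish, so on $\Omega$
$$\kappa\equiv\lambda(1+1/\alpha)\ge D.\tag{7}$$
From now on $D=1$ or $2$.

### Spectral functions and the explicit threshold

Define
$$F_a(u)=\frac{e^{-au}}{1-e^{-u}},\qquad b=F_1,\qquad S_a(u)=-u^2F_a'(u).$$
The function $S_1(u)=[(u/2)/\sinh(u/2)]^2$ is decreasing. Malmstén's formula reads
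$$\log\frac{\Gamma(a+z)}{\Gamma(a)}=\psi(a)z+\int_0^\infty(e^{-z\tau}-1+z\tau)F_a(\tau)\frac{d\tau}{\tau}.$$
Applying it to (5) gives, with a real constant $m$,
$$\log M(z)=mz+\sum_\pm\int_0^\infty(e^{\pm z\tau}-1\mp z\tau)K^\pm(\tau)\frac{d\tau}\tau,\tag{8}$$
where
$$K^+=b(\tau)-b(2\tau/\lambda),\qquad K^-=F_2(\tau)+F_{D/2}(2\tau/\lambda)-F_{1+\alpha}(\tau/\alpha).\tag{9}$$

Clearly $K^+\ge0$. If also $K^-\ge0$, then (8) is a Lévy–Khintchine formula and $P\ge0$.

Assume (7) and $\alpha\le1+\lambda/2$, and put $B(a)=b(\tau/a)$. This function is increasing and convex, since $B'(a)=S_1(\tau/a)/\tau$. Using $1-1/\alpha\le1/2$, we find
$$e^{(1+1/\alpha)\tau}K^-\ge F_{1/2}(\tau)-[B(\alpha)-B(\lambda/2)]\ge F_{1/2}(\tau)-[B(2)-B(1)]=0 .$$
Therefore
$$\text{for }2\alpha-2\le\lambda\le2:\qquad P\ge0\iff\lambda\ge\frac{D\alpha}{1+\alpha}.\tag{10}$$

In the remaining wedge $\lambda<2\alpha-2$, this argument fails, because $K^-\sim(1+\lambda/2-\alpha)/\tau$ is negative for small $\tau$.

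### Two flows that preserve positivity

Label two parameter points by 0 and 1, and suppose that for some $c_0,c_1>0$
$$K_1^\pm(c_1\tau)\ge K_0^\pm(c_0\tau)\qquad\text{for all }\tau>0.\tag{11}$$
By (8), the ratio $M_1(iy/c_1)/M_0(iy/c_0)$ is then an infinitely divisible characteristic function. By (6), positivity at point 0 implies positivity at point 1. This holds even when $K^-$ changes sign.

*First flow: lower $\alpha$ at fixed $\kappa$.* Choose $c=\lambda$. Then
$$K^+(\lambda\tau)=b(\lambda\tau)-b(2\tau),$$
$$K^-(\lambda\tau)=F_2(\lambda\tau)+F_{D/2}(2\tau)-\frac{e^{-\kappa\tau}}{1-e^{-(\kappa-\lambda)\tau}}.$$
Both increase strictly as $\lambda=\kappa\alpha/(1+\alpha)$ decreases. Hence this flow preserves $\Omega$.

*Second flow: move straight toward $(2,2)$.* Start at a point of $\Omega$ with $\lambda\le\alpha$ and $\lambda<2$, and choose $c=2-\lambda$. The change of $K^\pm(c\tau)$ along the segment is generated by
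$${\cal L}=(2-\lambda)\partial_\lambda+(2-\alpha)\partial_\alpha-\tau\partial_\tau .$$
The condition $\lambda\le\alpha$ persists along the segment. So does (7), since
$${\cal L}\kappa=(2-\lambda)(1+1/\alpha)-(2-\alpha)\lambda/\alpha^2\ge0.$$
Differentiating (9), with $w=\tau/\alpha$, gives
$$\tau{\cal L}K^+=S_1(\tau)-S_1(2\tau/\lambda),\tag{12}$$
$$\tau{\cal L}K^-=S_2(\tau)+S_{D/2}(2\tau/\lambda)-e^{-\tau}[\tau^2b(w)+2S_1(w)].\tag{13}$$
Expression (12) is nonnegative because $S_1$ decreases. Appendix 1 shows that (13) is nonnegative under (7). Hence this flow also preserves $\Omega$.

### The threshold curve

Let $(\alpha,\lambda)\in\Omega$ and $\lambda<\lambda'\le2$. We claim that $(\alpha,\lambda')\in\Omega$.

If $\lambda'\ge2\alpha-2$, this follows from (10). Otherwise $\lambda'<\alpha$, and for $\alpha=2$ the second flow proves the claim. For $\alpha<2$, follow the second flow until $\kappa$ reaches $\lambda'(1+1/\alpha)$. This happens because that value is below 3, the value of $\kappa$ at $(2,2)$. The first flow then leads to $(\alpha,\lambda')$.

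Each section of $\Omega$ is thus a closed interval $[\lambda_D(\alpha),2]$. By (7) and (10),
$$\frac{D\alpha}{1+\alpha}\le\lambda_D(\alpha)\le\max\Big\{\frac{D\alpha}{1+\alpha},\,2\alpha-2\Big\}\le\alpha .\tag{14}$$
The two flows show that both of the functions
$$\kappa_D(\alpha)=\Big(1+\frac1\alpha\Big)\lambda_D(\alpha),\qquad c_D(\alpha)=\frac{2-\lambda_D(\alpha)}{2-\alpha}\tag{15}$$
are nondecreasing. The first makes $\lambda_D$ strictly increasing. The second excludes upward jumps on $(1,2)$, and closedness of $\Omega$ excludes one at $\alpha=2$. This proves (A).

Since $\kappa_D\ge D$ is continuous and nondecreasing, the set where $\kappa_D=D$ is an interval $(1,\alpha_D]$. By (14), it contains every $\alpha>1$ with $2\alpha^2-D\alpha-2\le0$. Statements (C) and (D), proved below, give $\kappa_D(2)>D$, so $\alpha_D<2$.

It remains to prove the last sentence of (B). For $\alpha<2$, $M$ decays exponentially in vertical strips. Hence
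$$f(\xi)=\frac1{2\pi}\int M(iy)e^{-iy\xi}\,dy$$
is jointly continuous in $\xi$ and the parameters. On $\Omega$ it is proportional to $|{\bf x}|^DP$.

A point with $\lambda_D(\alpha)<\lambda<2$ is reached by the first flow from a nearby point of $\Omega$. The infinitely divisible factor then has a positive Lévy density on both half-lines, so its support is the whole line. Consequently $f>0$ everywhere.

Now take $\lambda=\lambda_D(\alpha)$ with $\alpha_D<\alpha<2$. The nearest poles of $M$ are simple and lie at $z=-D/\lambda$ and $z=1$, and $M>0$ between them. Shifting the contour across these poles shows that $f>0$ for large $|\xi|$, uniformly for nearby $\lambda$. If $f$ had no zero, positivity would persist below the threshold, which is impossible. This proves (B).

### The wave limit

For $\alpha=2$, $D=1$ and $1<\lambda<2$, the function (2) is $\sin|p|^{\lambda/2}/|p|^{\lambda/2}$, which is square integrable. Put $q=\lambda/(2-\lambda)>1$ and $p=u^{q+1}$. For $x>0$,
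$$P(x,1)=\frac{q+1}\pi\,Q(x),\qquad Q(x)=\int_0^\infty\cos(xu^{q+1})\sin(u^q)\,du.\tag{16}$$
Introduce
$$\sigma=\frac q{(q+1)x},\qquad\Lambda=\frac{\sigma^q}{q+1},\qquad A=\sqrt{\frac\pi{2q}}\;\sigma^{1-q/2}.$$
Appendix 2 proves the exact decomposition
$$Q=n_0+n_2x^2+\vartheta\,n_4x^4+A\,{\rm Im}\big[h\,e^{i(\Lambda-\pi/4)}\big],\tag{17}$$
where $\vartheta$ and $h$ depend on $x$ and satisfy
$$|\vartheta|\le1,\qquad|h|\le1,\qquad{\rm Im}\,h\le0,\qquad{\rm Re}\,h\ge\max\Big\{0,\,1-\frac3{4\Lambda^2}\Big\}.\tag{18}$$
The coefficients are
$$n_0=\Gamma\Big(1+\frac1q\Big)\sin\frac\pi{2q},\qquad n_2=\frac{\Gamma(2+3/q)}{2q}\sin\frac{3\pi}{2q},$$
$$n_4=\frac{\Gamma(4+5/q)}{48q}\Big[1+\Big(\sin\frac\pi{q+1}\Big)^{-4-5/q}\Big].$$
The bounds below need only the tabulated values $\Gamma(4/3)=0.8929\ldots$, $\Gamma(5/3)=0.9027\ldots$, $\Gamma(6/5)=0.9181\ldots$ and $\Gamma(7/5)=0.8872\ldots$.

*Positivity at $\lambda=3/2$.* Here $q=3$, and
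$$n_0>0.446,\quad n_2=\tfrac13,\quad n_4<3.9,\quad A<0.836\sqrt x,\quad\Lambda=\frac{27}{256x^3}.$$

For $x\le0.28$, the first three terms of (17) sum to more than $0.446$, while $A<0.443$. Hence $Q>0$.

For $0.28\le x\le0.323$, they sum to more than $0.438$, while $A<0.476$. The phase $\Lambda-\pi/4$ lies in $[\pi/2,4\pi/3]$. By (18), the last term is at least $-A\sqrt3/2>-0.413$, so again $Q>0$.

For $x\ge0.323$ we have $\Lambda<\pi$. With $\Phi(v)=4v^3-3v^4$,
$$\frac{2Q}\sigma=\int_0^{4/3}\sin[\Lambda\Phi(v)]\,dv-\int_0^\infty\sin(\Lambda y)\,s'(y)\,dy,\tag{19}$$
where $s(y)$ is the sum of the two real roots of $\Phi(v)=-y$. The first integral is positive, because $0\le\Phi\le1$ there.

For the second, factor
$$v^4-\tfrac43v^3-\tfrac y3=(v^2-sv+a)(v^2-\tilde sv+\tilde a).$$
Comparing coefficients gives $s+\tilde s=4/3$ and $y=3(s\tilde s)^3/(s-\tilde s)^2$. In terms of $d=s-\tilde s=2s-4/3\in(0,4/3)$,
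$$y=\frac3{64}\Big(\frac{16}9d^{-2/3}-d^{4/3}\Big)^3 .$$
The bracket is positive, decreasing and convex on this interval. Hence $y(d)$ and its inverse are decreasing and convex. So $-s'(y)$ decreases to zero, and its sine transform is nonnegative. Thus $Q>0$ for all $x>0$.

*Negativity at $\lambda=10/7$.* Here $q=5/2$, and $n_0<0.522$, $n_2<0.462$, $n_4<5.4$. Choose $\Lambda=7\pi/4$. Then $3.26<\sigma<3.27$, so that $x<0.22$, $A>0.589$ and ${\rm Re}\,h>0.975$. The last term of (17) equals $-A\,{\rm Re}\,h$, and
$$Q<0.558-0.574<0 .$$
Together with (A), these two results prove (C). The first function in (15) then also gives $\lambda_1(\alpha)\le9\alpha/[4(1+\alpha)]$.

*The plane.* Appendix 3 shows that for $D=2$ no sequence in $\Omega$ with $\lambda<2$ can tend to $(2,2)$ with $(2-\alpha)/(2-\lambda)\to0$. Taking $\alpha=2$ gives $\lambda_2(2)=2$. Taking points on the threshold curve shows that the nondecreasing function $c_2(\alpha)$ has a finite limit $c$. Equation (14) gives $c\ge2$. This proves (D).

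## Path integral and Langevin equations

In the positive part of the region (10), the function $H(p)=-\log M(ip)$ is a Lévy exponent, with jump densities $K^\pm(\tau)/\tau$. Consider the pseudotime Langevin equation $\xi'(s)=\eta(s)$, $\xi(0)=0$, with noise distribution
$$P[\eta]=\int{\cal D}p\,\exp\Big\{-\int_0^1ds\,[ip\eta+H(p)]\Big\}.\tag{20}$$
This is the physicist's notation for the Lévy process with exponent $H$. If ${\bf n}$ is an independent, uniformly distributed unit vector, then
$${\bf x}=2t^{\alpha/\lambda}e^{\xi(1)/\lambda}\,{\bf n}$$
has the normalized distribution $\Gamma(\alpha)t^{1-\alpha}P({\bf x},t)$. This represents the Green function at each fixed time for $\alpha>1$.

On the line there is a second representation, which keeps the smeared-time form of [2]. Let $P_W$ be the Green function for $\alpha=2$. Let $P_T(t,s)$ be the one-sided stable density with Laplace transform $e^{-sE^{\alpha/2}}$. The known subordination formula [12],
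$$P(x,t)=\int_0^\infty ds\,P_W(x,s)\,P_T(t,s),\tag{21}$$
follows from $\int_0^\infty e^{-sE^{\alpha/2}}\,\omega^{-1}\sin(s\omega)\,ds=1/(E^\alpha+\omega^2)$. By (C), both factors in (21) are nonnegative for $3/2\le\lambda\le2$ and every $\alpha<2$.

Statements (A) and (C) also give a maximum principle for nonlocal waves. The problem
$$u_{tt}+(-\partial_x^2)^{\lambda/2}u=j,\qquad u|_{t=0}=0,\qquad u_t|_{t=0}=u_1,$$
has $u\ge0$ for all nonnegative test functions $j$ and $u_1$ if and only if $\lambda_1(2)\le\lambda\le2$.

## Summary

In one and two dimensions, the positivity region of the Green function for $1<\alpha\le2$ has a single continuous lower boundary, which lies strictly below $\lambda=\alpha$ for $\alpha<2$. Its first part is exactly $\lambda=D\alpha/(1+\alpha)$. In the plane this formula holds at least up to the golden ratio. Beyond $\alpha_D$, positivity is lost through a zero at finite distance from the origin. On the line, even the nonlocal wave equation has a nonnegative Green function for $\lambda\ge3/2$.

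We have not found closed forms for $\alpha_D$, for $c$, or for the curve beyond $\alpha_D$. There we have only the characterization and the bounds given above.

## Appendix 1: Positivity of (13)

Define
$$T(u,x)=x\sum_{k\ge0}(u+kx)e^{-u-kx}=e^{-u}\{ux[1+b(x)]+S_1(x)\},$$
so that $S_a(x)=T(ax,x)$. We need three facts.

(i) For $v\ge0$, the function $T(v+x,x)=e^{-v}[vx\,b(x)+S_1(x)]$ decreases in $x$, because $xb(x)$ and $S_1(x)$ do.

(ii) $T(u,x)$ increases in $x$ for $x\le3u$. Indeed, $x[1+b(x)]=\frac x2+\frac x2\coth\frac x2$ has derivative at least $1/2$, while $S_1'=-S_1\,(\coth\frac x2-\frac2x)\ge-x/6$.

(iii) Separating even and odd $k$ gives $2T(u,x)=T(u,2x)+T(u+x,2x)$.

For $w=\tau/\alpha$ we have $\tau/2\le w\le\tau$. Hence
$$e^{-\tau}[\tau^2b(w)+2S_1(w)]\le2T(\tau+w,w)=T(\tau+2w,2w)+T(\tau+w,2w).$$
By (i), the first term on the right is at most $T(2\tau,\tau)=S_2(\tau)$.

For the second term, put $u=D\tau/\lambda$. By (7), $u\le\tau+w$. Using (ii), the monotonicity of $S_1$, and (ii) again, we get
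$$T(\tau+w,2w)\le S_1(\tau+w)\le S_1(u)\le T(u,2u/D)=S_{D/2}(2\tau/\lambda).$$
Adding the two bounds shows that (13) is nonnegative.

## Appendix 2: Derivation of (17) and (18)

Write $Q=\frac12{\rm Im}(I_++I_-)$, where $I_\pm=\int_0^\infty e^{i(u^q\pm xu^{q+1})}du$. Rotate $I_+$ to the ray $\arg u=\pi/2q$. Split $I_-=I_0+J$, where $I_0$ runs along the ray $\arg u=\pi/(q+1)$.

*Endpoint terms.* On the respective rays, $w=\pm xu^{q+1}$ has ${\rm Im}\,w\ge0$. Therefore $e^{iw}$ differs from its cubic Taylor polynomial by at most $|w|^4/24$. On both rays
$$\int u^ke^{iu^q}du=\frac1q\,\Gamma\Big(\frac{k+1}q\Big)e^{i\pi(k+1)/2q},$$
so the odd powers of $x$ cancel in $I_++I_0$. The even powers give $n_0+n_2x^2$. The modulus $|e^{iu^q}|$ is $e^{-|u|^q}$ on the first ray and $e^{-|u|^q\sin[\pi/(q+1)]}$ on the second. Integrating the remainders gives the bound $n_4x^4$.

*Saddle term.* We express the saddle contribution through the adjacent critical point, in the spirit of [13]. Put $u=\sigma v$. The phase becomes $\Lambda\Phi(v)$, with
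$$\Phi=(q+1)v^q-qv^{q+1},\qquad\Phi'=q(q+1)v^{q-1}(1-v).$$
For $v=re^{i\theta}$,
$${\rm Im}\,\Phi=r^q[(q+1)\sin q\theta-qr\sin(q+1)\theta].$$
In the sector $-\pi/(q+1)<\theta<2\pi/(q+1)$, the set ${\rm Im}\,\Phi>0$ therefore has two components. One lies above the real axis and borders $[0,1]$. The other lies below it and borders $[1,\infty)$.

On each component, $\Phi$ is a proper map to the upper half-plane without critical points, hence a conformal bijection. Call the inverses $v_1(y)$ and $v_2(y)$. Their boundary values are real for $0<y<1$ and complex conjugates of each other for $y>1$. For $y<0$, $v_2$ is real and ${\rm Im}\,v_1>0$.

It follows that
$$G(y)=\sqrt{q(q+1)/2}\;\sqrt{1-y}\;[v_1'(y)-v_2'(y)]$$
is real on $(0,\infty)$, with $G(1)=1$. By reflection, $G$ is analytic off $(-\infty,0]$. It is $O(|y|^{1/q-1})$ at zero and $O(|y|^{1/2-q/(q+1)})=o(1)$ at infinity.

The identity
$$v_1'=\frac1{q(q+1)y}\Big(qv_1+\frac{v_1}{1-v_1}\Big)$$
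shows that ${\rm Im}\,G(y+i0)<0$ for $y<0$. Cauchy's formula thus gives $G(y)=\int_0^\infty d\rho(w)/(y+w)$ with $\rho\ge0$. Since $G(1)=1$, the value $G(1+i\tau)$ is an average of $1/(1+ia\tau)$ over $a=1/(1+w)\in(0,1]$. For $\tau>0$ this implies
$$|G(1+i\tau)|\le1,\quad{\rm Im}\,G(1+i\tau)\le0,\quad{\rm Re}\,G(1+i\tau)\ge\max\{0,1-\tau^2\}.\tag{22}$$

Deform the contour of $J$ to the curves $v_1(1+i\tau)$ and $v_2(1+i\tau)$, $\tau\ge0$. They tend to infinity at angles $3\pi/[2(q+1)]$ and $-\pi/[2(q+1)]$, and the connecting arcs vanish by Jordan's estimate. We obtain
$$\frac J2=A\,e^{i(\Lambda-\pi/4)}h,\qquad h=\sqrt{\frac\Lambda\pi}\int_0^\infty e^{-\Lambda\tau}\,G(1+i\tau)\frac{d\tau}{\sqrt\tau}.$$
So $h$ is an average of $G(1+i\tau)$ under a probability distribution with $\langle\tau^2\rangle=3/(4\Lambda^2)$. The bounds (18) follow from (22).

## Appendix 3: The corner $(2,2)$ in the plane

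Suppose that points of $\Omega$ with $\lambda<2$ tend to $(2,2)$ with $(2-\alpha)/(2-\lambda)\to0$. Put $\epsilon=\alpha-\lambda$, which is eventually positive. Then $(2-\alpha)/\epsilon\to0$.

For $D=2$, Stirling's formula gives, uniformly near $(2,2)$ as $|w|\to\infty$,
$$M(iw)\sim C\,(iw)^{3/2-\alpha}\,e^{-\pi(2-\alpha)|w|/2}\,e^{-i\epsilon w(\log|w|-1)+iC'w},$$
with $C>0$ and $C'$ real. Since $(1+|w|)^{2-\alpha}e^{-\pi(2-\alpha)|w|/2}\le1$, we also have $|M(iw)|\le{\rm const}\cdot(1+|w|)^{-1/2}$.

With a suitable real shift $a_\epsilon$, the functions $C^{-1}\epsilon^{-1/2}e^{ia_\epsilon y}M(-iy/\epsilon)$ are therefore bounded by ${\rm const}\cdot|y|^{-1/2}$. For $y\ne0$ they converge to
$$\Psi(y)=(-iy)^{-1/2}e^{iy(\log|y|-1)}.$$
By (6), each of them has the form $\int e^{iy\xi}d\nu(\xi)$ with $\nu\ge0$.

For ${\rm Re}\,\zeta>0$ we have
$$e^{\xi-\zeta e^\xi}=\frac1{2\pi}\int\Gamma(1-iy)\,\zeta^{iy-1}e^{iy\xi}\,dy .$$
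Integrate this against $\nu$ and pass to the limit by dominated convergence. Positivity of $\nu$ shows that
$$I(\zeta)=\frac1{2\pi}\int\Gamma(1-iy)\,\zeta^{iy-1}\Psi(y)\,dy$$
satisfies $|I(\zeta)|\le I({\rm Re}\,\zeta)$.

Take $\zeta=e^{-i(\pi/2-\delta)}$ with $\delta\downarrow0$. As $y\to+\infty$, $\Gamma(1-iy)\Psi(y)\sim\sqrt{2\pi}\,e^{-\pi y/2}$, so $|I(\zeta)|\sim1/(\sqrt{2\pi}\,\delta)$. On the other hand, the Riemann–Lebesgue lemma gives $I(\sin\delta)=o(1/\delta)$. This is a contradiction.
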